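\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mc}{\widetilde{\mathcal{M}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Pc}{\widetilde{\mathcal{P}}}
\newcommand{\Zc}{\widetilde{Z}}
\newcommand{\rxyz}{\R[[X,Y]]_0}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ab}{\mathrm{abs}}
\DeclareMathOperator{\inter}{int}
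\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the completion theorem for semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palmer put a family of metrics on the moduli space of simple semitoric systems, showed that they all induce one topology, and computed the completion. We give a short proof of his theorem, based on dominated convergence and on rounding slopes to Farey fractions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A compact toric integrable system is determined by its Delzant polytope, so a distance between polytopes is also a distance between systems. In~\cite{PPRS} Pelayo-Pires-Ratiu-Sabatini use the volume of the symmetric difference, and find the completion of the resulting space in dimension four. Pelayo-Santos~\cite{PS} treat all dimensions.

A \emph{semitoric system} is an integrable system $(J,H)\colon M\to\R^2$ on a connected symplectic $4$-manifold in which $J$ is proper and generates a circle action, and whose singularities are non-degenerate with no hyperbolic block. It is \emph{simple} if no level set of $J$ contains two focus-focus points. In~\cite{PV1,PV2} Pelayo and V\~{u} Ng\d{o}c describe the set $\T$ of isomorphism classes of simple semitoric systems by five invariants. In~\cite{Pa} Palmer uses these invariants to define metrics on $\T$, proves that the topology is independent of the choices made, and identifies the completion. Kane-Palmer-Pelayo~\cite{KPP} and Figalli-Palmer-Pelayo~\cite{FPP} go on to use this topology. The difficulties, compared with the toric case, are that the polygons may be unbounded, that each system has a whole family of them, and that focus-focus values may collide or escape to infinity.

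The purpose of this paper is to give a simpler proof of Palmer's theorem, stated as Theorem~\ref{thm_main} in Section~\ref{sec_main}. The only earlier proof we know of is Palmer's. Ours has three steps.
\begin{enumerate}[noitemsep]
\item Convex sets which converge almost everywhere to a convex set of finite positive measure eventually lie in one region $\{|y|\leq C(1+|x|)\}$. By dominated convergence they then converge for all admissible measures at once. This gives completeness and independence of the measure in a single argument, and no estimate on the positions of the cuts is needed.
\item The distance is a quotient metric for a finite group of isometries. This replaces all the separate arguments about permutations.
\item Rounding the slopes of the boundary to Farey fractions produces a semitoric polygon directly. This replaces a chain of four dense inclusions and an appeal to the resolution of corners.
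\end{enumerate}

Several ingredients are borrowed. Taking limits of indicator functions in $L^1$ is the method of~\cite{PPRS,Pa}. Confining the ends of a polygon between lines, and shearing to turn its marked corners into ordinary ones, both occur in~\cite{Pa}. Parts (a) and (b) of Lemma~\ref{lem_convex} are a local form of the comparison of metrics on convex bodies by Shephard-Webster~\cite{SW}. Quotient metrics are standard, and Fujita-Ohashi~\cite{FO} use them for toric manifolds. The Farey construction is an explicit planar case of the unimodular refinement of fans, which is used in~\cite{PS}. No result of these papers is assumed in our proof.

The statement in~\cite{Pa} needs one correction, because the metric and the completion are written there with different normalizations of the volume invariant. We prove the theorem for both normalizations; see Remark~\ref{rmk_statement}.

\subsection{Notation index}
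The following symbols are used throughout.
\begin{center}
\begin{tabular}{ll}
$t^\la_u$, $\varphi_\la$ & Piecewise shears and the total shear function, Equation~\eqref{eqn_shear}\\
$\Po$, $\Pc$ & Semitoric polygons and marked convex sets, Definitions~\ref{def_polygon} and~\ref{def_marked}\\
$L_j$ & Length of the vertical section at the $j$th mark, Definitions~\ref{def_list} and~\ref{def_marked}\\
$\M$ & Lists of ingredients, Definition~\ref{def_list}\\
$d_\rel$, $d_\ab$ & Distances on $\M$, Definition~\ref{def_metric}\\
$\Mc$, $\Mc_\ab$ & The corresponding completions, Definition~\ref{def_completion}\\
$\rho_\nu$ & Distance on $\Pc$, Equation~\eqref{eqn_rho}
\end{tabular}
\end{center}

\section{Background: The invariants of semitoric systems}\label{sec_background}

We write $m$ for the number of focus-focus points, and $j$ always runs over $1,\ldots,m$.

\subsection{The Taylor series invariant}
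Each focus-focus point carries an element of $\rxyz$, the set of real formal series $\sum\sigma_{i,l}X^iY^l$ with $\sigma_{0,0}=0$ and $\sigma_{0,1}\in[0,2\pi)$. We regard $\sigma_{0,1}$ as a point of the circle $\R/2\pi\Z$.

\subsection{The affine invariant}
Let $\pi_1(x,y)=x$, $\ell_x=\pi_1^{-1}(x)$, $T(x,y)=(x,x+y)$, and $s_+=\max\{s,0\}$. For $\la\in(\R\cup\{\infty\})^m$ and $u\in\{0,1\}^m$ put
\begin{equation}\label{eqn_shear}
 t^\la_u(x,y)=\Big(x,\;y+\sum_j u_j(x-\la_j)_+\Big),\qquad \varphi_\la(x)=\sum_j(x-\la_j)_+ .
\end{equation}
Each $t^\la_u$ is a homeomorphism of $\R^2$ which commutes with $T$.

Our polygons are closed and convex, with nonempty interior, edges of rational direction, and finitely many vertices in each compact set. At a vertex, $v$ and $w$ denote the primitive integral vectors pointing along the two edges, ordered so that $\det(v,w)>0$.

\begin{definition}\label{def_polygon}
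A \emph{semitoric polygon} is a pair $(\De,\la)$, where $\De$ is a polygon with compact vertical sections and the \emph{marks} $\la_1,\ldots,\la_m$ are distinct interior points of $\pi_1(\De)$, such that:
\begin{enumerate}[noitemsep]
\item the top point of each $\De\cap\ell_{\la_j}$ is a vertex with $\det(v,Tw)\in\{0,1\}$ (a \emph{fake} or \emph{hidden} corner);
\item every other vertex has $\det(v,w)=1$ (a \emph{Delzant} corner).
\end{enumerate}
For fixed $m$ the set of these pairs is denoted by $\Po$. The marks may be in any order.
\end{definition}

Here $\De$ is the representative of the affine invariant with all cuts pointing up. The other cut directions give the polygons $t^\la_u\De$.

\subsection{The classification theorem}

\begin{definition}\label{def_list}
A \emph{list of ingredients} consists of an integer $m\geq0$, a pair $(\De,\la)\in\Po$ and, for each $j$, a twisting index $k_j\in\Z$, a series $S_j\in\rxyz$, and a volume invariant $h_j$ with
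\[
 0<h_j<L_j:=\operatorname{length}(\De\cap\ell_{\la_j}).
\]
Lists are identified under renumbering of the indices $j$ and, if $m>0$, under $(\De,(k_j)_j)\mapsto(T^c\De,(k_j+c)_j)$ for $c\in\Z$. The resulting set is $\M$. We call $h_j$ the \emph{absolute height} and $r_j=h_j/L_j\in(0,1)$ the \emph{relative height}.
\end{definition}

\begin{theorem}[Pelayo-V\~{u} Ng\d{o}c {\cite[Theorem 6.2]{PV1}, \cite[Theorem 4.6]{PV2}}]\label{thm_class}
Sending a system to its invariants defines a bijection $\Phi\colon\T\to\M$.
\end{theorem}

This is the formulation adopted in~\cite{Pa}, and it serves only to transport distances from $\M$ to $\T$. Strictly speaking, a system determines its polygon only up to vertical translation, and for $m=0$ also only up to powers of $T$; see Le Floch-Palmer~\cite{LFP}. We keep the convention of~\cite{Pa}, and show in Remark~\ref{rmk_translations} that the proof also applies after these further identifications.

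\section{Construction of the metric and statement of the main theorem}\label{sec_main}

The definitions in this section follow~\cite{Pa}.

\subsection{Comparing Taylor series}\label{sec_taylor}
A sequence $\{b_n\}_{n=0}^\infty$ of positive numbers is \emph{linear summable} if $\sum nb_n<\infty$. Given one, let
\[
 d_0(S,S')=\sum_{i,l\geq0}\min\big\{|\sigma_{i,l}-\sigma'_{i,l}|,\,b_{i+l}\big\},
\]
where $|\sigma_{0,1}-\sigma'_{0,1}|$ means the distance in $\R/2\pi\Z$. Each summand is a complete metric on the corresponding coefficient, and the bounds have finite sum $\sum(n+1)b_n$. By dominated convergence for series, $d_0$-convergence is coefficientwise convergence. Hence $d_0$ is a complete metric whose topology is independent of $\{b_n\}$.

\subsection{Comparing polygons}
A measure $\nu=g(x)\,dx\,dy$ on $\R^2$ is \emph{admissible} if $\int(1+|x|)g(x)\,dx<\infty$ and $g$ lies between two positive constants on each compact interval. It has the same null sets as Lebesgue measure, and it is preserved by $T$ and by every $t^\la_u$.

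\begin{definition}\label{def_marked}
A \emph{marked convex set} is a pair $(A,\la)$ with $A\subset\R^2$ closed and $\la\in(\R\cup\{\infty\})^m$, such that
\[
 0<\nu(A)<\infty,\qquad \inf\pi_1(A)\leq\la_j\leq\sup\pi_1(A),\qquad t^\la_uA\text{ is convex for all }u\in\{0,1\}^m.
\]
Let $\Pc$ consist of these pairs and one more element $\varnothing$, the empty set with all marks equal to $0$. On $\Pc$ define $L_j=\operatorname{length}(A\cap\ell_{\la_j})$ if $A$ is nonempty and $\la_j<\infty$, and $L_j=\infty$ otherwise.
\end{definition}

We check in Section~\ref{sec_convex} that $\Pc$ contains $\Po$ and does not depend on $\nu$. Writing $\ominus$ for symmetric difference, set
\begin{equation}\label{eqn_rho}
 \rho_\nu\big((A,\la),(A',\la')\big)=\sum_{u\in\{0,1\}^m}\nu\big(t^\la_uA\ominus t^{\la'}_uA'\big).
\end{equation}

\subsection{Definition of the metric and main result}

\begin{definition}\label{def_metric}
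For two lists with the same $m$, a permutation $p$ is \emph{appropriate} if $k_j-k'_{p(j)}$ is a constant $c$ (take $c=0$ if $m=0$). Their distance $d_\ab$ is the minimum over appropriate $p$ of
\[
 \rho_\nu\big((\De,\la),(T^c\De',(\la'_{p(j)})_j)\big)+\sum_j\Big(|h_j-h'_{p(j)}|+d_0(S_j,S'_{p(j)})\Big).
\]
It is $\infty$ if the values of $m$ differ or no permutation is appropriate. The distance $d_\rel$ is defined in the same way with $r$ in place of $h$.
\end{definition}

These distances do not depend on the representatives, since renumbering only reindexes the terms, while $T$ preserves $\nu$ and commutes with each $t_u^\la$. As in~\cite{Pa}, metrics are allowed to take the value $\infty$.

\begin{definition}\label{def_completion}
Define $\Mc$ in the same way as $\M$, but with $\Pc$ in place of $\Po$ and with arbitrary relative heights $r_j\in[0,1]$. Define $\Mc_\ab$ likewise, with real absolute heights $0\leq h_j\leq L_j$. The formulas above extend $d_\rel$ to $\Mc$ and $d_\ab$ to $\Mc_\ab$.
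\end{definition}

\begin{lettertheorem}[Palmer~\cite{Pa}]\label{thm_main}
Let $\{b_n\}_{n=0}^\infty$ be linear summable and let $\nu$ be admissible. Then $(\T,\Phi^*d_\rel)$ and $(\T,\Phi^*d_\ab)$ are non-complete metric spaces, with completions $(\Mc,d_\rel)$ and $(\Mc_\ab,d_\ab)$ respectively. The two metrics induce the same topology on $\T$, and it depends on neither $\nu$ nor $\{b_n\}_{n=0}^\infty$.
\end{lettertheorem}

\begin{remark}\label{rmk_statement}
The statement compares with that of~\cite{Pa} as follows.
\begin{enumerate}
\item The metric displayed in~\cite{Pa} is $d_\ab$, while the completion displayed there is $\Mc$, with its factor $[0,1]^m$. These do not fit together, since $h_j$ can exceed $1$. The factor presupposes relative heights, which appear in a remark commented out in the arXiv source of~\cite{Pa}. Theorem~\ref{thm_main} covers both repairs: one keeps the displayed completion and the other keeps the displayed metric.
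\item In~\cite{Pa} convex sets are taken modulo null sets, and the marked points are listed lexicographically. We take the closed representative of each set and leave the marked points unordered.
\item We have fixed the directions of the permutation of the cuts and of the shear $T^c$ so that the $j$th cut is compared with the $p(j)$th and the twisting indices agree. This is how the formula is used in~\cite{Pa}.
\end{enumerate}
\end{remark}

\section{The metric}\label{sec_metric}

\subsection{Sequences of convex sets}\label{sec_convex}
Let $W_C=\{(x,y)\mid |y|\leq C(1+|x|)\}$. This set has finite measure for every admissible $\nu$. We write $\chi_A$ for the indicator function of $A$.

\begin{lemma}\label{lem_convex}
Let $A\subset\R^2$ be closed and convex with nonempty interior, and suppose $A\cap\ell_x$ is bounded for almost every $x$. Let $A_n$ be convex sets with $\chi_{A_n}\to\chi_A$ almost everywhere. Then:
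\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item each interior point of $A$ has a neighborhood which lies in $A_n$ for all large $n$;
\item if $z_n\in A_n$ for large $n$, then every accumulation point of $(z_n)$ lies in $A$;
\item there is a constant $C$ such that $A_n\subset W_C$ for all large $n$;
\item $\nu(A_n\ominus A)\to0$ for every admissible $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point is interior to a triangle whose vertices are points of $A$ at which $\chi_{A_n}\to\chi_A$. For large $n$ the vertices lie in $A_n$, and so does the triangle.

(b) We may assume $z_n\to z$. Let $0<s<1$ and $q\in\inter A$. We can write $sq+(1-s)z=sq_n+(1-s)z_n$ with $q_n\to q$, so by (a) this point lies in $A_n$ for large $n$. Thus almost every point of the open set $s\inter A+(1-s)z$ lies in $A$. Since $A$ is closed, all of them do, and letting $s\to0$ gives $z\in A$.

(c) Choose $(x_0,y_0)\in\inter A$ and $R>0$ such that both points $(x_0,y_0\pm R)$ lie outside $A$. By (a) and (b) there is $\delta>0$ such that, for large $n$, the set $A_n$ contains both points $(x_0\pm\delta,y_0)$ and neither of $(x_0,y_0\pm R)$. In particular $|y-y_0|<R$ on $A_n\cap\ell_{x_0}$. Join any $(x,y)\in A_n$ to the point $(x_0\pm\delta,y_0)$ on the other side of $\ell_{x_0}$. The segment meets $\ell_{x_0}$ at height $y_0+(y-y_0)\delta/(\delta+|x-x_0|)$. Hence
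\[
 |y-y_0|\leq R\,\big(1+|x-x_0|/\delta\big).
\]

(d) Apply dominated convergence, with dominating function $\chi_{W_C}$.
\end{proof}

Applying (c) to a constant sequence, and using Fubini's theorem, we see that for a closed convex set $A$ with nonempty interior three conditions are equivalent: $\nu(A)<\infty$; all vertical sections are compact; $A$ lies in some $W_C$. So $\Pc$ does not depend on $\nu$. Such a set has the form
\[
 A=\{(x,y)\mid x\in I,\ f^-(x)\leq y\leq f^+(x)\},
\]
where $I=\pi_1(A)$ is a closed interval, $f^-$ is convex and $f^+$ is concave. Both functions are continuous, since convexity of $A$ gives one semicontinuity and closedness gives the other. As each $(x-\la_j)_+$ is convex,
\begin{equation}\label{eqn_concave}
 t^\la_uA\text{ is convex for all }u\quad\Longleftrightarrow\quad f^++\varphi_\la\text{ is concave.}
\end{equation}
At a top vertex of a polygon, with slope $a/q$ on the left and $a'/q'$ on the right in lowest terms, we have $v=-(q,a)$ and $w=(q',a')$. Therefore
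\begin{equation}\label{eqn_det}
 \det(v,w)=aq'-a'q,\qquad \det(v,Tw)=qq'\big(a/q-a'/q'-1\big).
\end{equation}
So the slope drops by at least $1$ at a fake or hidden corner, and \eqref{eqn_concave} shows that $\Po\subset\Pc$.

\subsection{The metric on marked convex sets}
The function $\rho_\nu$ is a sum of $L^1(\nu)$ distances between indicator functions, so it is a metric provided it separates points. Clearly $\varnothing$ is at positive distance from every other element. If two marked convex sets are at distance zero then $t^\la_uA=t^{\la'}_uA'$ for all $u$, because these sets are the closures of their interiors. Hence $A=A'$, and comparing top boundaries gives $(x-\la_j)_+=(x-\la'_j)_+$ on $\pi_1(A)$. This fails at any $x$ strictly between $\la_j$ and $\la'_j$, so $\la=\la'$.

\begin{lemma}\label{lem_cauchy}
Let $P_n=(A_n,\la^n)$ be a $\rho_\nu$-Cauchy sequence in $\Pc$ which does not converge to $\varnothing$. Then there is a marked convex set $P=(A,\la)$ such that, along a subsequence, $\chi_{A_n}\to\chi_A$ almost everywhere, $\la^n\to\la$, and $\rho_{\nu'}(P_n,P)\to0$ for every admissible $\nu'$.
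\end{lemma}

\begin{proof}
Since $\rho_\nu(P_n,\varnothing)=2^m\nu(A_n)$, the numbers $\nu(A_n)$ have a finite positive limit. Pass to a subsequence along which $\la^n\to\la\in[-\infty,\infty]^m$ and, for every $u$, the indicator functions of $t^{\la^n}_uA_n$ converge in $L^1(\nu)$ and almost everywhere. The points which lie in $t^{\la^n}_uA_n$ for all large $n$ form a convex set; let $B_u$ be its closure. The boundary of a convex set is null, so the limit function is $\chi_{B_u}$, and $\nu(B_u)=\lim\nu(A_n)$. Thus Lemma~\ref{lem_convex} applies to each of these $2^m$ sequences. Put $A=B_0$. By (d), it suffices to show that $\la$ is an allowed list of marks for $A$ and that $B_u=t^\la_uA$.

Let $z\in\inter A$. By (a) and (c) the points $t^{\la^n}_uz$ stay in some $W_C$, so no $\la_j$ is $-\infty$. Hence $t^{\la^n}_u\to t^\la_u$ pointwise, and likewise for the inverse maps. Now (a) and (b) give
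\[
 t^\la_u(\inter A)\subset B_u\qquad\text{and}\qquad (t^\la_u)^{-1}(\inter B_u)\subset A,
\]
and taking closures yields $B_u=t^\la_uA$. Finally, if $x$ is strictly between $\pi_1(z)$ and $\la_j$, then $A_n$ meets $\ell_x$ for large $n$. By (c) and (b) so does $A$. Therefore $\inf\pi_1(A)\leq\la_j\leq\sup\pi_1(A)$.
\end{proof}

\begin{prop}\label{prop_marked}
The following hold.
\begin{enumerate}[font=\normalfont,noitemsep]
\item The metric space $(\Pc,\rho_\nu)$ is complete.
\item The topology of $\Pc\setminus\{\varnothing\}$ does not depend on $\nu$.
\item Each $L_j\colon\Pc\to[0,\infty]$ is upper semicontinuous, and is continuous at the points of $\Po$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem_cauchy} every Cauchy sequence has a convergent subsequence, which proves (1). Suppose $P_n\to P=(A,\la)\neq\varnothing$ for $\rho_\nu$. Every subsequence has a further subsequence as in Lemma~\ref{lem_cauchy}, and taking $\nu'=\nu$ shows that its limit is $P$. This proves (2).

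It suffices to check (3) along such subsequences, and only when $\la_j<\infty$. By Lemma~\ref{lem_convex}(c) and (b), the endpoints of $A_n\cap\ell_{\la^n_j}$ are bounded and accumulate only in $A\cap\ell_{\la_j}$. So $\limsup L_j(P_n)\leq L_j(P)$. If $P\in\Po$, then all of $A\cap\ell_{\la_j}$ except its endpoints lies in $\inter A$, and Lemma~\ref{lem_convex}(a) gives $\liminf L_j(P_n)\geq L_j(P)$.
\end{proof}

Part (3) is needed only for absolute heights.

\subsection{The distance is a quotient metric}\label{sec_quotient}

\begin{lemma}\label{lem_quotient}
Let a group $\Gamma$ act by isometries, with closed orbits, on a metric space $(Z,\delta)$. Then $\inf_{\gamma\in\Gamma}\delta(z,\gamma z')$ is a metric on $Z/\Gamma$ which induces the quotient topology. It is complete if $Z$ is.
\end{lemma}

\begin{proof}
Symmetry is clear, and distinct orbits are at positive distance because they are closed. The triangle inequality follows from $\delta(z,\gamma\gamma'z'')\leq\delta(z,\gamma z')+\delta(z',\gamma'z'')$. The projection maps open balls onto open balls of the same radius, so it is continuous and open. A Cauchy sequence in $Z/\Gamma$ has a subsequence whose $n$th step is shorter than $2^{-n}$, and this lifts term by term to a sequence in $Z$ with the same property.
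\end{proof}

Fix $m$ and $k\in\Z^m$. The \emph{class of $k$} consists of the lists which have a representative with twisting indices exactly $k$. Different classes are at infinite distance, so each can be treated separately. Let $\Gamma$ be the finite group of permutations with $k_{p(j)}=k_j$ for all $j$. It acts by renumbering on the spaces
\begin{align*}
 Z_\rel&=\Po\times(0,1)^m\times\rxyz^m, &
 Z_\ab&=\{(P,h)\in\Po\times\R^m\mid 0<h_j<L_j(P)\}\times\rxyz^m,\\
 \Zc_\rel&=\Pc\times[0,1]^m\times\rxyz^m, &
 \Zc_\ab&=\{(P,h)\in\Pc\times\R^m\mid 0\leq h_j\leq L_j(P)\}\times\rxyz^m.
\end{align*}
Give each space the sum of the metrics $\rho_\nu$, $|\cdot|$ and $d_0$ on its coordinates. The action is then isometric.

If $k_j=k_{p(j)}+c$ for all $j$, summing over $j$ gives $c=0$ and so $p\in\Gamma$. Hence a representative with twisting indices $k$ is unique up to $\Gamma$, and the appropriate permutations for two such representatives are exactly the elements of $\Gamma$. This identifies the class of $k$ in
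\begin{equation}\label{eqn_quotient}
 (\M,d_\rel),\quad \Mc,\quad (\M,d_\ab),\quad \Mc_\ab
 \qquad\text{with}\qquad
 Z_\rel/\Gamma,\quad \Zc_\rel/\Gamma,\quad Z_\ab/\Gamma,\quad \Zc_\ab/\Gamma
\end{equation}
respectively, and Definition~\ref{def_metric} becomes the quotient metric of Lemma~\ref{lem_quotient}.

\section{The completion}\label{sec_completion}

\subsection{Semitoric polygons are dense}
Call a continuous function on a compact interval \emph{unimodular} if it has finitely many affine pieces, its slopes are rational, its first and last slopes are integers, and consecutive slopes $a/q$ and $a'/q'$ in lowest terms satisfy $|aq'-a'q|=1$. Recall that this last identity holds for any two consecutive members of the set of fractions with denominator at most $N$. This is the basic property of Farey series~\cite[Theorem 28]{HW}, extended from $[0,1]$ by integer translation.

\begin{lemma}\label{lem_farey}
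Every continuous convex function $f$ on $[\alpha,\beta]$ is a uniform limit of convex unimodular functions.
\end{lemma}

\begin{proof}
We have $f(x)=f(\alpha)+\int_\alpha^xf'$, where the right derivative $f'$ is nondecreasing and integrable on $(\alpha,\beta)$. Let $-N=s_0<\cdots<s_l=N$ be the fractions in $[-N,N]$ with denominator at most $N$. Round $f'$ to the nearest $s_i$, downwards in case of a tie. The error is at most $|f'|$, since $0$ is among the $s_i$, and it tends to zero pointwise as $N\to\infty$. So it tends to zero in $L^1$. Outside a finite set, the rounded function is
\[
 s_0+\sum_{i=1}^l(s_i-s_{i-1})\chi_{(x_i,\beta]}\qquad\text{with}\qquad\alpha\leq x_1\leq\cdots\leq x_l\leq\beta.
\]
Move the $x_i$ slightly so that all these inequalities become strict. The change in $L^1$ is as small as we wish, and now each $s_i$ is taken on an interval of positive length. The primitive with value $f(\alpha)$ at $\alpha$ is convex, unimodular, and uniformly close to $f$.
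\end{proof}

\begin{prop}\label{prop_dense}
For every $P\in\Pc$ there are $P_n\in\Po$ with $P_n\to P$ and $L_j(P_n)\to L_j(P)$ for all $j$.
\end{prop}

\begin{proof}
\emph{Step 1}: Suppose $P=(A,\la)$ with $A$ nonempty and compact, and let $I,f^-,f^+$ be as in Section~\ref{sec_convex}. Given $\ep>0$, choose distinct interior points $\la'_j$ of $I$ with $\sum_j|\la'_j-\la_j|<\ep$. By Lemma~\ref{lem_farey} and~\eqref{eqn_concave} there are a convex unimodular function $\psi^-$ and a concave unimodular function $\tau$ on $I$ with
\[
 |\psi^--(f^--\ep)|<\ep,\qquad|\tau-(f^++\varphi_\la+2\ep)|<\ep.
\]
Then $\psi^+=\tau-\varphi_{\la'}$ is concave, and
\begin{equation}\label{eqn_sandwich}
 f^--2\ep<\psi^-<f^-\leq f^+<\psi^+<f^++4\ep.
\end{equation}
So the region $\De$ between the graphs of $\psi^-$ and $\psi^+$ is a polygon with two vertical edges.

We check that $(\De,\la')\in\Po$. The four corners on the vertical edges are Delzant, because the adjacent slopes are integers. The other bottom corners are Delzant because $\psi^-$ is unimodular. The top boundary has a vertex over each mark, since its slope drops by at least $1$ there. Consider any top vertex over a point $x\in\inter I$, and let $i$ be the number of marks less than $x$. Over $x$, the primitive vectors along the graph of $\tau=\psi^++\varphi_{\la'}$ are
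\[
 (T^iv,T^iw)\quad\text{if $x$ is not a mark},\qquad(T^iv,T^{i+1}w)\quad\text{if $x$ is a mark}.
\]
By~\eqref{eqn_det} their determinant is $1$ if $\tau$ changes slope at $x$, and $0$ otherwise. Hence $\det(v,w)=1$ in the first case and $\det(v,Tw)\in\{0,1\}$ in the second, as required.

By~\eqref{eqn_sandwich}, the lower boundaries of $t^{\la'}_u\De$ and $t^\la_uA$ differ by at most $3\ep$ and the upper ones by at most $5\ep$. Thus $\rho_\nu((\De,\la'),P)\leq2^{m+3}\ep\int g$. Also $L_j(\De,\la')\to L_j(P)$ as $\ep\to0$, by~\eqref{eqn_sandwich} and the continuity of $f^\pm$.

\emph{Step 2}: It remains to approximate any $P$, together with its lengths $L_j$, by compact marked convex sets. For $P=\varnothing$ take the rectangles $[0,n^{-2}]\times[0,n]$ with all marks at $n^{-2}$. For $P=(A,\la)\neq\varnothing$ and large $n$ take
\[
 A_n=\big\{(x,y)\mid x\in I\cap[-n,n^3],\ f^-(x)\leq y\leq f^+(x)+(x+n)/n^2\big\},\qquad\la^n_j=\min\{\la_j,n^3\}.
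\]
The sets $t^{\la^n}_uA_n=t^\la_uA_n$ are convex by~\eqref{eqn_concave}, and their indicator functions converge pointwise to that of $t^\la_uA$. So $(A_n,\la^n)\to P$ by Lemma~\ref{lem_convex}(d). The length $L_j(A_n,\la^n)$ equals $L_j(P)+(\la_j+n)/n^2$ if $\la_j<\infty$, and is at least $n$ if $\la_j=\infty$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By~\eqref{eqn_quotient} and Lemma~\ref{lem_quotient}, all the distances in the statement are metrics.

By Proposition~\ref{prop_marked}(1) and Section~\ref{sec_taylor}, the product $\Pc\times\R^m\times\rxyz^m$ is complete. Its subset $\Zc_\rel$ is closed, and so is $\Zc_\ab$ because each $L_j$ is upper semicontinuous. Hence $\Mc$ and $\Mc_\ab$ are complete by Lemma~\ref{lem_quotient}.

By Proposition~\ref{prop_dense}, $Z_\rel$ is dense in $\Zc_\rel$. Also $Z_\ab$ is dense in $\Zc_\ab$: if $L_j(P_n)\to L_j(P)$, then any real $h_j\in[0,L_j(P)]$ is a limit of numbers $h^n_j\in(0,L_j(P_n))$. So $\M$ is dense in $\Mc$ and in $\Mc_\ab$, and these are its completions. Both contain lists built on $\varnothing$, which are not in $\M$, so neither metric on $\M$ is complete.

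Finally, the topology of $Z_\rel$ is independent of $\nu$ and $\{b_n\}$ by Proposition~\ref{prop_marked}(2) and Section~\ref{sec_taylor}. Since $L_j$ is positive and continuous on $\Po$, the substitution $h_j=r_jL_j$ is a $\Gamma$-equivariant homeomorphism $Z_\rel\to Z_\ab$. By Lemma~\ref{lem_quotient}, all our metrics therefore induce the same topology on $\M$. Pulling back by $\Phi$ finishes the proof.
\end{proof}

\section{Further remarks and questions}\label{sec_questions}

\begin{remark}\label{rmk_translations}
Let $V$ be the group of vertical translations, enlarged by the powers of $T$ when $m=0$. Theorem~\ref{thm_main} remains true if $\M$, $\Mc$ and $\Mc_\ab$ are divided by $V$ and the distances are replaced by their infima over $V$.

Indeed, $V$ acts by isometries on the four spaces of Section~\ref{sec_quotient} and commutes with the finite group $\Gamma$. So the same proof applies to $\Gamma\times V$ once the $V$-orbits in $\Pc$ are known to be closed. The point $\varnothing$ is fixed. Suppose $P=(A,\la)\neq\varnothing$ and $\gamma_nP$ converges, where $\gamma_n(x,y)=(x,y+\alpha_nx+\beta_n)$ with $\alpha_n\in\Z$. Since $\nu(\gamma_nA)=\nu(A)>0$, Lemmas~\ref{lem_cauchy} and~\ref{lem_convex}(c) put a subsequence of the sets $\gamma_nA$ in one $W_C$, which bounds $\alpha_n$ and $\beta_n$. Along a further subsequence $\alpha_n$ is constant and $\beta_n\to\beta$. The limiting element $\gamma\in V$ satisfies $\rho_\nu(\gamma_nP,\gamma P)\leq2^{m+1}|\beta_n-\beta|\int g$, so the limit of $\gamma_nP$ is $\gamma P$.
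\end{remark}

The point $\varnothing$ must be left out of Proposition~\ref{prop_marked}(2). The rectangles $[n,n+1]\times[0,n^3]$, with all marks at $n+1$, converge to $\varnothing$ for $g=(1+|x|)^{-4}$ but not for $g=(1+|x|)^{-3}$. So the topology of the completion, unlike that of $\T$, does depend on $\nu$.

In~\cite{Pa} Palmer asks which of the added points correspond to integrable systems. Palmer-Pelayo-Tang~\cite{PPT} have since classified non-simple semitoric systems. A fiber with several focus-focus points carries additional formal series, and it would be interesting to know whether some refinement of the metric recovers these as limits of invariants of simple systems.

\end{document}
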